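# Consistency of random forests without additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random forests grown with the CART criterion are known to be consistent when the regression function is additive, or satisfies another condition that makes its variations visible to a single cut. We show that no such condition is needed when the trees are deep enough. With uniform covariates, Gaussian noise and all directions eligible at each node, the forest is consistent for every continuous regression function, provided the node size tends to infinity slowly enough. For Hölder functions, the node size may be a small power of the sample size. We also show that no single node-size sequence suits all continuous functions. For additive models and any number of eligible directions, we remove the logarithmic factors from the known conditions on the size of the trees.

## 1. Introduction

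A random forest [Breiman (2001)] predicts by averaging randomized regression trees. Each tree is grown on a resample of the data by the greedy CART rule [Breiman et al. (1984)], which cuts a cell perpendicularly to an axis so as to reduce the residual sum of squares as much as possible. The method is popular in part because it is thought to handle interactions between covariates with little tuning.

Theory has only partly supported this belief. Scornet, Biau and Vert (2015) proved consistency in additive models, for trees with $t_n\to\infty$ leaves grown on $a_n$ points, when $t_n(\log a_n)^9/a_n\to0$. They also treated fully grown trees under an unverified hypothesis, (H2). Klusowski and Tian (2024) weakened the logarithmic factor and allowed the dimension to grow. Biau, Scornet and Welbl (2019) and Elie-Dit-Cosaque and Maume-Deschamps (2022) considered functions that have a nonconstant marginal on every rectangle where they are nonconstant. Rates have been obtained under a quantitative condition of this kind, called sufficient impurity decrease [Chi et al. (2022), Mazumder and Wang (2023), Xu, Cai and Tan (2026)]. Results for general functions modify the algorithm, for example by forcing balanced cuts in all directions [Wager and Athey (2018)].

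There are also negative results. Forests are not consistent for all distributions [Biau, Devroye and Lugosi (2008)]. Greedy trees miss pure interactions in high dimension [Tan, Klusowski and Balasubramanian (2024)]. Bootstrap forests with a fixed node size are inconsistent already in dimension one [Chetverikov, Shaikh and Wilhelm (2026)].

The obstacle to a general theorem is that an interaction may be invisible to every cut of a cell. The cuts are then chosen by the noise, and they tend to shave a few points off an edge [Ishwaran (2015), Cattaneo, Klusowski and Tian (2022)]. The consistency proofs above for the CART criterion rely on the cuts that are driven by the signal.

In this paper we analyze the cuts driven by the noise, and show that they eventually shrink the cells in every direction. This gives consistency for all continuous regression functions when all directions are eligible (Theorem 1). To our knowledge, it is the first such result for the unmodified CART rule in arbitrary fixed dimension. The permitted node size must depend on the function (Proposition 1). For a class containing the additive models, it suffices that the number of leaves tend to infinity and be $o(a_n)$ (Theorem 2).

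Section 2 describes the algorithm. The results are stated in Section 3, discussed in Section 4 and proved in Section 5.

## 2. Random forests

We observe $n$ independent copies $(\mathbf X_i,Y_i)$ of a pair $(\mathbf X,Y)\in[0,1]^p\times\mathbb R$, with $p$ fixed, and we estimate $m(\mathbf x)=\mathbb E[Y|\mathbf X=\mathbf x]$. As in Scornet, Biau and Vert (2015), each tree uses $a_n\le n$ observations drawn without replacement.

We identify a cell with the set $A$ of observations it contains, and write $|A|$ for their number and $\bar Y_A$ for their mean response. A cut along a coordinate divides $A$ into nonempty sets $S$ and $A\setminus S$. Its *gain* is the decrease of the residual sum of squares,
$$
\Gamma=\frac{|A|}{|S|\,|A\setminus S|}\,\Sigma_S^2,\qquad \Sigma_S=\sum_{i\in S}(Y_i-\bar Y_A).
$$
At each cell, $m_{\rm try}$ coordinates are drawn uniformly. The cut of largest gain along these coordinates is made, halfway between two consecutive points. No balance between the two children is imposed. We consider two stopping rules.

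- **(N)** A cell is cut if and only if it has more than $k_n$ points. Here $k_n$ is the usual `nodesize` parameter.
- **(L)** Cells with at least two points are cut, level by level, until there are $t_n$ leaves. This is the rule of Scornet, Biau and Vert (2015).

The tree estimate $m_n(\mathbf x;\Theta)$ is the mean response in the leaf containing $\mathbf x$, where $\Theta$ denotes the randomization. The forest estimate is $m_n(\mathbf x)=\mathbb E_\Theta[m_n(\mathbf x;\Theta)]$. It is *consistent* if $\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2\to0$. We always assume $a_n\to\infty$.

## 3. Main results

Our model is that of Scornet, Biau and Vert (2015) with additivity removed.

**(A1)** *$Y=m(\mathbf X)+\varepsilon$, where $\mathbf X$ is uniform on $[0,1]^p$, $\varepsilon$ is an independent centered Gaussian variable of variance $\sigma^2>0$, and $m$ is continuous.*

**Theorem 1.** *Assume (A1), $m_{\rm try}=p$ and rule (N). There is a sequence $\kappa(a)\to\infty$, depending on $m$ and $\sigma$, such that the forest is consistent whenever*
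$$
k_n\to\infty\quad\text{and}\quad k_n\le\kappa(a_n).
$$
*If $m$ is Hölder with exponent $\alpha\in(0,1]$, one can take $\kappa(a)=a^\beta$ with $\beta=(\alpha/(25p))^{2p+1}$.*

The case $a_n=n$ is allowed, so a single CART tree is consistent under these conditions. The choice $k_n=\lceil\log a_n\rceil$ works for all Hölder functions at once.

One would like to replace $k_n\le\kappa(a_n)$ by $k_n/a_n\to0$, or at least by a condition that does not involve $m$. This is impossible.

**Proposition 1.** *Let $p\ge3$ and $m_{\rm try}=p$, and use rule (N) with any $k_n\to\infty$. There is a model satisfying (A1) for which*
$$
\limsup_{n\to\infty}\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2\ge1/144 .
$$
*If $k_n\ge a_n^\gamma$ for some $\gamma>2/3$, one can take $m(\mathbf x)=(x^{(1)}-\frac12)(x^{(2)}-\frac12)+x^{(3)}$.*

The full range of node sizes is recovered, for every $m_{\rm try}$, when no interaction is hidden.

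**(A2)** *If $m$ is nonconstant on a closed, possibly degenerate, rectangle, then for some $j$ the average of $m$ over the other coordinates of the rectangle is a nonconstant function of $x^{(j)}$.*

This is essentially the class of Biau, Scornet and Welbl (2019). It contains the additive functions and the functions that are monotone in each coordinate.

**Theorem 2.** *Assume (A1) and (A2), and let $1\le m_{\rm try}\le p$. The forest is consistent under rule (L) if $t_n\to\infty$ and $t_n/a_n\to0$. It is consistent under rule (N) if $k_n\to\infty$ and $k_n/a_n\to0$.*

The first statement is Theorem 1 of Scornet, Biau and Vert (2015), for a larger class and without the factor $(\log a_n)^9$.

## 4. Discussion

Rule (N) does not force the leaves to be large, since single points may be cut off a large cell. The next result shows that this is rare. It controls the estimation error in both theorems.

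**Proposition 2.** *Assume (A1), with any $m_{\rm try}$. Let $T_{n,k}$ be the number of cuts in a tree grown on $n$ observations with node size $k$. Then $\sup_n\mathbb E T_{n,k}/n\to0$ as $k\to\infty$.*

The approximation error in Theorem 1 is controlled by a geometric statement. In the same tree, pick an observation uniformly at random, and let $\Delta_{n,k}$ be the diameter, in the supremum norm, of the set of observations in its leaf.

**Proposition 3.** *Assume (A1) and $m_{\rm try}=p$. For every fixed $k$, $\Delta_{n,k}\to0$ in probability as $n\to\infty$. If $m$ is $\alpha$-Hölder, this also holds with $k=\lfloor n^\beta\rfloor$.*

The proof has three parts. First, once a cell is so thin in some direction that $m$ varies less than the noise level along it, cuts in that direction cannot reduce most of the cell to tiny pieces. A typical point therefore passes through cells of many different sizes. Second, many of the cuts that send this point to the smaller child have a small gain. Third, at each such cut, an interval that has never been cut has a fair chance of offering a larger gain, so no interval survives.

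The first part uses a construction inspired by the slow points of Brownian motion [Kahane (1985)]. The counting of partitions follows the approach of Nobel (1996), with a bound on the Vapnik–Chervonenkis (VC) dimension of trees that is linear in the number of leaves; compare Leboeuf, LeBlanc and Marchand (2020).

Several questions remain open. The third part needs all directions to compete at each node, and we have not proved Theorem 1 for $m_{\rm try}<p$. We have not removed (H2) for fully grown trees, although our node size may diverge arbitrarily slowly. We do not treat the bootstrap or a growing dimension, we give no rates, and the exponent $\beta$ is not optimized.

## 5. Proofs

### 5.1. Notation

By Jensen's inequality, the risk of the forest is at most that of one tree. A tree is grown on $a_n$ independent observations, so from now on we write $n$ for $a_n$ and $\hat m$ for a single tree estimate. Constants $C,c>0$ may change from line to line. They depend only on the model and on parameters that have been fixed. Assumption (A1) is in force throughout.

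Let $\omega$ be the modulus of continuity of $m$ in the supremum norm, and let $\#U$ be the number of observations in a set $U$. The *region* of a cell $A$ is the rectangle assigned to it by the tree. The smallest closed rectangle containing its points is $R(A)$, with side lengths $h_j(A)$. The cell has *scale* $u$ if $2^{u-1}<|A|\le2^u$. We shall often use
$$
\Gamma\ge\max\big(\Sigma_S^2/|S|,\ 4\Sigma_S^2/|A|\big),\qquad \Gamma\le2\Sigma_S^2/|S|\ \text{ if }|S|\le|A|/2. \tag{1}
$$

Both stopping rules prune the fully grown tree. Let $I$ be an independent uniform index in $\{1,\dots,n\}$. The *path* is the sequence $A_0\supset A_1\supset\cdots$ of cells of the fully grown tree that contain $I$, and $N_t=|A_t|$. Given the tree and $A_0,\dots,A_t$, the index $I$ is uniform in $A_t$. The smaller child of a cell is called *minor* (the left one in case of a tie). Step $t$ is an *exit* if $A_{t+1}$ is the minor child of $A_t$.

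We group the cuts into *rounds*. The round of a cell $B$ follows the larger children from $B$ until it reaches a cell with at most $|B|/2$ points. The root starts a round. The last cell of a round, and every minor child created in it, start new rounds. Thus each cut belongs to one round, and the path contains at most one starting cell of each scale.

### 5.2. Three preliminary lemmas

Call rectangles *separable* if they lie in distinct leaves of some tree of axis-parallel cuts. Let $\mathcal U_s$ be the class of unions of at most $s$ separable rectangles.

A *code* is a fixed recipe that acts on $n$ points. It repeatedly divides a current set into a prescribed number of lowest points along a prescribed coordinate and the remaining points, with ties broken by index. It then outputs some of the resulting sets.

**Lemma 1.** *For $1\le s\le n$, there is a list of at most $(Cn/s)^{Cs}$ codes such that any $s$ nonempty traces of separable rectangles, on any $n$ points, are the output of a code in the list. The VC dimension of $\mathcal U_s$ is at most $Cs$.*

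*Proof.* If $s\ge2$, take the first cut that separates the rectangles. Record its direction, which part of the current set is smaller, and the size $c_v$ of that part. Continue in both parts. This gives a binary tree with $s$ leaves, and its shape, directions and sides can be chosen in at most $C^s$ ways.

If $q\ge1$ nodes have $c_v\ge x$, there are $q+1$ disjoint sets of at least $x$ points. Hence the $q$th largest $c_v$ is at most $n/(q+1)$, and $\prod_vc_v\le(en/s)^s$. Since $\sum_{r\ge1}r^{-2}<2$, at most $2^s(en/s)^{2s}$ sequences satisfy this bound.

In each leaf, the trace is obtained by discarding points from the $2p$ faces in turn. The $2ps$ numbers discarded sum to at most $n$, which leaves at most $(Cn/s)^{2ps}$ choices. Finally, if $\mathcal U_s$ shatters $r\ge s$ points, then $2^r\le(Cr/s)^{Cs}$, so $r\le Cs$. ∎

For $\xi\in\{1,Y,\varepsilon\}$, put $\nu_\xi(U)=\sum_{i=1}^n\big(\xi_i\mathbb 1_U(\mathbf X_i)-\mathbb E[\xi\mathbb 1_U(\mathbf X)]\big)$.

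**Lemma 2.** *The $\mathbb L^4$ norm of $\sup_{\mathcal U_s}|\nu_\xi|$ is at most $C\sqrt{sn}$. If $s\le\delta^2n$ and the supremum is restricted to sets of volume at most $\delta$, the norm is at most $C\sqrt{sn}\,\delta^{1/5}$.*

*Proof.* A class of VC dimension $V$ is covered by $(C/\eta)^{CV}$ balls of radius $\eta\le1$ in $\mathbb L^2$ of any probability measure [van der Vaart and Wellner (1996), Theorem 2.6.4]. We symmetrize and apply Dudley's entropy bound conditionally on the data (Sections 2.2 and 2.3 of the same book).

Let $\|\xi\|^2=\sum_i\xi_i^2$ and $\rho^2\|\xi\|^2=\sup_U\sum_i\xi_i^2\mathbb 1_U(\mathbf X_i)$. The conditional $\mathbb L^4$ norm of the symmetrized supremum is at most
$$
C\sqrt s\,\|\xi\|\int_0^\rho\sqrt{\log(C/\eta)}\,d\eta\le C\sqrt s\,\|\xi\|\rho^{4/5}\le C\sqrt s\,\Big(\|\xi\|\sum_i\xi_i^4\ \sup_U\#U\Big)^{1/5},
$$
by the Cauchy–Schwarz inequality. The first claim follows from $\rho\le1$. In the restricted class, the first claim gives $\|\sup\#U\|_2\le\delta n+C\sqrt{sn}\le C\delta n$. Hölder's inequality then gives the second claim. ∎

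In the *box model* with $N$ points, at most $2p$ *extreme* points have fixed positions and span a rectangle $R$. The other points are independent and uniform in $R$, and the responses follow (A1). A property of a cell is *typical* if, for large $N$, it fails with probability at most $e^{-c(\log N)^2}$ in every box model with $N$ points.

**Lemma 3.** *Fix a typical property. For all large $u$, uniformly in $n$, the probability that the path contains a cell of scale $u$ without this property is at most $2^{-u}$.*

*Proof.* Fix a code with $s$ outputs, all of scale $u$. Moving a nonextreme point of an output within the bounding box of that output does not change the result of any instruction. Condition on the output index sets, on their extreme points and on the points outside them. The outputs are then independent box models, and they all fail with probability at most $\epsilon^s$, where $\epsilon=e^{-cu^2}$.

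The maximal failing cells of scale $u$ are disjoint cells of the tree. By Lemma 1, their number is at least $s$ with probability at most $(x/s)^{Cs}$, where $x=Cn\epsilon^{1/C}$ and $C\ge2$. Their expected number is therefore at most $\sum_s\min(1,x^2/s^2)\le3x$. The probability to be bounded is at most $3x2^u/n$, which is less than $2^{-u}$ for large $u$. ∎

The following properties of a cell $B$ with $N$ points are typical, by the VC and Hoeffding inequalities. In the second, $W$ is a fixed interval and $c_W>0$ is small enough.

**(P1)** For every rectangle $Q\subset R(B)$, the number of points of $B$ in $Q$ is within $N^{2/3}$ of $N\,\mathrm{vol}(Q)/\mathrm{vol}(R(B))$.

**(P2)** If the first side of $R(B)$ contains $W$, then at least $c_WN$ points of $B$ have $X_i^{(1)}\in W$ and $Y_i\in[1,2]$, and at least $c_WN$ have $X_i^{(1)}\in W$ and $Y_i\in[-2,-1]$.

### 5.3. Proof of Proposition 2

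Fix $\Lambda$, and call a cut *weak* if its gain is at most $\Lambda^2$. The gains of all cuts sum to at most $\sum_iY_i^2$, so the expected number of other cuts is at most $n\mathbb EY^2/\Lambda^2$. We now bound the number of weak cuts in the round of a cell $B$ with $N$ points, for large $N$.

Let $r=\lfloor N^{0.9}\rfloor$, and let $M=3^{v_0}$ be the largest power of 3 not exceeding $N^{0.05}$. Let $A$ be the trace of a rectangle on $B$, with $|A|>N/2$. List its points in order, starting from one of the $2p$ faces $f$. Given a point, let $S_q$ be the sum of the $q$ consecutive responses beginning with its own. Call the point *slow in $A$* if
$$
|S_{3q}-2S_{2q}+S_q|\le6\Lambda\sqrt q\qquad\text{for }q=1,3,\dots,3^{v_0-1}.
$$
Given the covariates, these contrasts are independent Gaussian variables of variance $2q\sigma^2$. Whatever their means, a point is slow with probability at most $(1-c)^{v_0}\le(\log N)^{-2}$. These events are independent for points spaced $M$ apart. Hoeffding's inequality in each residue class modulo $M$, with a union bound over the at most $N^{2p}$ traces, shows that the following is typical.

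**(P3)** For all such $A$ and $f$, at most $3r/(\log N)^2$ of the first $r$ points are slow in $A$.

Assume (P1) and (P3). Divide the round into at most $N/r$ epochs, where an epoch starting at $A$ consists of the cuts of the cells $A'$ with $|A\setminus A'|<r$. Let $F_f$ be the set of the first $r+M$ points of $A$ from the face $f$. A point of $A\setminus A'$ that lies beyond the face $f$ of $A'$ belongs to $F_f$.

For opposite faces, the sets $F_f$ are disjoint. For faces in different directions,
$$
|F_f\cap F_{f'}|\le Cr^2/N.
$$
Indeed, by (P1), $A$ is the trace of a rectangle of relative volume at least $1/3$, and $F_f$ and $F_{f'}$ are traces of slabs of this rectangle of relative volume at most $2r/N$. Another application of (P1) gives the bound.

A weak cut of $A'$ removes the first point $i$ of $A'$ from some face $f$ in the direction of the cut. This point is among the first $r$ points of $A$ from $f$. All cuts of $A'$ in that direction have gain at most $\Lambda^2$, so (1) shows that $i$ is slow in $A'$. Consider the $M$ points of $A$ beginning with $i$. Either they all belong to $A'$, and $i$ is slow in $A$, or one of them lies in some $F_f\cap F_{f'}$.

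Distinct cuts remove distinct points. The epoch therefore contains at most $Cr/(\log N)^2+CMr^2/N$ weak cuts, and the round contains at most $CN/(\log N)^2$.

Any round contains at most $N$ cuts. By Lemma 3, for large $k$, the expected number of weak cuts of cells with more than $k$ points is at most
$$
n\sum_{u>\log_2k}(Cu^{-2}+C2^{-u}).
$$
Let $k\to\infty$ and then $\Lambda\to\infty$. ∎

We record a consequence. For fixed $L'$, uniformly in $n$,
$$
\mathbb P[\exists t:\ N_t>L,\ N_{t+1}\le L']\le2L'\,\mathbb ET_{n,L}/n\longrightarrow0\quad\text{as }L\to\infty. \tag{2}
$$

### 5.4. Proof of Proposition 3

Say that coordinate $j$ is *quiet* in $B$ if $|B|\,\omega(h_j(B))^2\le1$. It is then quiet in all descendants of $B$. The first lemma shows that exits do not lead to very small cells.

**Lemma 4.** *There is a constant $d$ such that the following holds with probability tending to 1 as $L\to\infty$, uniformly in $n$. Suppose that the path exits along $j$ during the round of a cell $B$ with $N\ge L$ points. Then the child it enters has*

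*(a) more than $N/(\log N)^d$ points, if $j$ is quiet in $B$;*

*(b) more than $N^{\alpha/3}$ points, if $m$ is $\alpha$-Hölder.*

*Proof.* We find a constant $d_0$ and a typical property which, together with (P1), imply the following statement.

(∗) Let $(\log N)^{d_0}\le M\le N/(\log N)^6$. Suppose that any $M$ points of $B$ that are consecutive along $j$ span a length $h$ with $M\omega(h)^2\le1$. Then the minor children of size at most $M/(\log N)^{d_0}$ cut off along $j$ during the round contain at most $CN/(\log N)^2$ points in total.

For (a), take $M=\lfloor N/(\log N)^6\rfloor$. For (b), take $M=\lfloor N^{\alpha/2}\rfloor$ and note that $h\le2N^{-1/3}$ by (P1). Since $I$ is uniform in $B$, the lemma then follows from Lemma 3 and the convergence of $\sum u^{-2}$.

To prove (∗), work in the box model. Condition on the $j$th coordinates and number the points in increasing order along $j$. By symmetry, it suffices to treat the minor children on the left. Each cell cut during the round has the form
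$$
\{i:\ a<i\le b,\ \mathbf X_i\in H\},
$$
where the *cross-section* $H$ is a rectangle in the other coordinates. Its relative volume $|H|$ is at least $1/3$, by (P1). Initially $a=0$. When a left minor child is cut off along $j$, we replace $a$ by the largest rank in that child. Let $V$ be the set of values taken by $a$.

*Step 1: points near which all sums are small.* For an interval $J$ of ranks containing no extreme point, let $Z(J)$ be the supremum, over subintervals $J'\subset J$ and cross-sections $H$, of
$$
\Big|\sum_{i\in J'}(\mathbb 1_H(\mathbf X_i)-|H|)\Big|+\Big|\sum_{i\in J'}\big(Y_i\mathbb 1_H(\mathbf X_i)-\mathbb E[Y_i\mathbb 1_H(\mathbf X_i)]\big)\Big|.
$$
The summands are independent and rectangles form a VC class. The argument of Lemma 2 thus gives $\mathbb EZ(J)\le C\sqrt{|J|}$. Call $J$ *calm* if $Z(J)\le\lambda\sqrt{|J|}$, where the constant $\lambda$ is chosen so that this fails with probability at most $1/100$.

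An interval of length 1 is *good* if it is calm. An interval of length $4^{u+1}$ is good if it is calm and one of its two middle quarters is good. The largest failure probabilities satisfy $\pi_{u+1}\le1/100+\pi_u^2$, so $\pi_u\le1/50$.

A good interval of length $P$ contains a nested sequence of calm middle quarters, ending at a single rank $z$. Every interval $J'\ni z$ with $|J'|\le P/4$ lies in a member of this sequence of length at most $16|J'|$. Hence $Z(J')\le4\lambda\sqrt{|J'|}$.

*Step 2: traps.* Let $P$ be a power of 4, and let $J$ consist of 64 consecutive parts $J_1,\dots,J_{64}$ of length $P$. Put $J^+=J_5\cup\dots\cup J_{34}$ and $J^-=J_{35}\cup\dots\cup J_{64}$. Define $Y_i^0$ by
$$
Y_i=Y_i^0+\tau P^{-1/2}\big(\mathbb 1_{i\in J^+}-8\,\mathbb 1_{i\in J^-}\big),
$$
where $\tau$ is a constant chosen below. Call $J$ a *trap* if, with the responses $Y_i^0$ in place of $Y_i$ and the same centering, $J$ is calm and $J_2$ is good.

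Without the shift, this event has probability at least $1/2$. The shift has squared norm $1950\tau^2$. The Cauchy–Schwarz inequality applied to the Gaussian likelihood ratio gives
$$
\mathbb P[J\text{ is a trap}]\ge c_1:=\tfrac14e^{-1950\tau^2/\sigma^2}.
$$

We claim that, if $\tau$ and $P$ are large enough, *$V$ cannot meet both $J_1$ and $J_3$ when $J$ is a trap of length at most $M$*.

Suppose that it does, and let $z\in J_2$ be the rank from Step 1. Some cell $A$, with cross-section $H$, is then cut so that $a$ moves to $a'$, with $a<z\le a'$ and $a,a'\in J_1\cup J_2\cup J_3$. Since $|A|>N/2>|J|$, the cell extends beyond $J$.

Let $\mu$ be the average of $m$ over $H$ at the $j$th coordinate of $z$. Put $D=\mu-\bar Y_A$, and let $n(J')$ be the number of $i\in J'$ with $\mathbf X_i\in H$. If $z\in J'\subset J$, Step 1 and the calmness of $J$ give $Z(J')\le16\lambda\sqrt{|J'|}$ for the responses $Y^0$. Moreover, $m$ varies by at most $|J|^{-1/2}$ along $j$ over $J$. Therefore
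$$
\Big|\sum_{i\in J'}(Y_i^0-\bar Y_A)\mathbb 1_H(\mathbf X_i)-n(J')D\Big|\le C\sqrt{|J'|}, \tag{3}
$$
with $C$ independent of $\tau$.

For $J'=(a,a']$ there is no shift, and
$$
3P\ge n(J')\ge\max\big(1,\ |J'|/3-16\lambda\sqrt{|J'|}\big)\ge c|J'|.
$$
By (1) and (3), the cut that was made satisfies $\sqrt\Gamma\le C+\sqrt{6P}\,|D|$.

For large $P$, both $n(J^+)$ and $n(J^-)$ lie in $[7.5P,30P]$. If $D\ge0$, consider the cut at the end of $J^+$, to which the shift contributes at least $7.5\tau\sqrt P$. If $D<0$, consider the cut at the end of $J^-$, to which it contributes at most $-30\tau\sqrt P$. In both cases the left child has between $7.5P$ and $64P$ points. For large $\tau$, (1) and (3) give
$$
\sqrt\Gamma\ge(7.5\tau-C)/8+\sqrt{7.5P}\,|D|.
$$
This exceeds the value for the cut that was made, which is a contradiction. The claim follows, and we fix $\tau$.

*Step 3: iteration.* Let $q$ be a large constant power of 4, and let $\ell$ be a power of 4. Blocks of level 0 have length $\ell$. A block of level $v+1$ has 64 parts, each made of $q$ blocks of level $v$. Define $\Phi(J)=\ell$ at level 0, and
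$$
\Phi(J)=\sum_{e=1}^{64}\Phi(J_e)-\mathbb 1\{J\text{ is a trap}\}\min(\Phi(J_1),\Phi(J_3)),
$$
where $\Phi(J_e)$ is the sum of $\Phi$ over the blocks of $J_e$. The variable $\Phi(J)\in[0,|J|]$ depends only on the data in $J$. By Step 2, if $|J|\le M$, it bounds the total length of the level-0 blocks of $J$ that meet $V$.

Suppose that $\|\Phi\|_2$ is at most $\theta$ times the length for every block of level $v$. Let $\zeta_e=|\Phi(J_e)-\mathbb E\Phi(J_e)|$, so that $\|\zeta_e\|_2\le\theta P/\sqrt q$ by independence. Then
$$
\Phi(J)\le(64-\mathbb 1\{J\text{ is a trap}\})\,\theta P+\sum_e\zeta_e .
$$
For $q$ large enough, it follows that
$$
\|\Phi(J)\|_2\le\theta|J|\big((1-c_1/64)^{1/2}+q^{-1/2}\big)\le(1-c)\,\theta|J|.
$$
At level $v_1=\lceil C\log\log N\rceil$ we thus have $\mathbb E\Phi(J)\le|J|/(\log N)^2$.

Choose $d_0$ so that $4(64q)^{v_1}\le(\log N)^{d_0}$. Let $\ell$ be the smallest power of 4 that is at least $M/(\log N)^{d_0}$. Blocks of level $v_1$ then have length at most $M$, and we tile the ranks with them. At most $2p+1$ of these blocks are incomplete or contain an extreme point.

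The other blocks are independent, and there are at least $(\log N)^6/2$ of them. By Hoeffding's inequality, their values of $\Phi$ sum to at most $2N/(\log N)^2$, except with probability $e^{-c(\log N)^2}$. This bound, for all $j$, all $M$ and both orientations, is the required typical property.

When it holds, the level-0 blocks that meet $V$ have total length at most $3N/(\log N)^2$. Consider the left minor children of size at most $\ell$ cut off while $a$ lies in a given level-0 block. All but the last lie in that block, so together they have at most $2\ell$ points. Adding at most $\ell$ points for $a=0$ proves (∗). ∎

The next lemma will bound the gains of most exits. Write $\bar m(Q)$ for the average of $m$ over $Q$. Call a cell $A$ *$\Lambda$-deviant* if some rectangle $Q$, contained in its region and containing its points, satisfies
$$
\Big|\sum_{i\in A}(Y_i-\bar m(Q))\Big|>\Lambda\sqrt{|A|}.
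$$

**Lemma 5.** *If $\Lambda\ge1$ and $2^u\ge\Lambda^4$, the path contains a $\Lambda$-deviant cell of scale $u$ with probability at most $C\Lambda^{-10/3}$.*

*Proof.* Let $\ell=2^u$, and let $F$ be the fraction of observations lying in such cells. The sum in the definition equals $\nu_Y(Q)-\bar m(Q)\nu_1(Q)$. So one of the four quantities $\pm\nu_Y(Q)$, $\pm\nu_1(Q)$ exceeds $c\Lambda\sqrt\ell$.

Suppose that $F\ge\delta$, where $\delta\ell\ge1$. Then $s=\lceil\delta n/(4\ell)\rceil$ disjoint deviant cells are of the same type among these four. Put $\delta'=s\ell/n\ge\delta/4$. The union $U\in\mathcal U_s$ of their rectangles satisfies $\#U\le\delta'n$ and $|\nu_\xi(U)|>c\Lambda s\sqrt\ell$, for $\xi=1$ or $\xi=Y$.

Either $\mathrm{vol}(U)>2\delta'$, which forces $|\nu_1(U)|>\delta'n$, or the second bound of Lemma 2 applies with $2\delta'$. Markov's inequality gives
$$
\mathbb P[F\ge\delta]\le C(\delta\ell)^{-2}+C\Lambda^{-4}\delta^{-6/5}.
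$$
Integrating over $\delta\ge\Lambda^{-10/3}$ yields $\mathbb EF\le C\Lambda^{-10/3}$. ∎

Suppose that the path exits from $A$ to $S$ along a coordinate $j$ that is quiet in $A$, and that neither cell is $\Lambda$-deviant. Use the rectangle $R(A)$ for $A$, and its intersection with the region of $S$ for $S$. These have the same cross-section, so the two averages of $m$ differ by at most $\omega(h_j(A))\le|A|^{-1/2}$. By (1), the gain satisfies
$$
\sqrt\Gamma\le\sqrt{2|S|}\,|\bar Y_S-\bar Y_A|\le\sqrt2\,(2\Lambda+1)\le5\Lambda. \tag{4}
$$

We now prove the proposition. Fix an interval $W\subset[0,1]$ with midpoint $w$. Let $E_W$ be the event that the leaf of $I$, for node size $k$, has points on both sides of $W$ along coordinate 1. A leaf of diameter greater than $2\eta$ straddles an interval of a fixed grid of mesh $\eta$ along some coordinate. All coordinates are treated alike, so it suffices to show that $\mathbb P[E_W]\to0$.

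*Choice of sizes.* Fix $\rho>0$. We use numbers $n\ge L_0>L_1>\dots>L_{2p+1}\ge k$, with $L_{2p+1}$ large, such that for every $i\ge1$,
$$
L_i\le L_{i-1}^{1/2},\qquad 2L_i\,\omega\big(L_{i-1}^{-1/(48p)}\big)^2\le1,\qquad \mathbb P[\exists t:\ N_t>L_{i-1},\ N_{t+1}\le L_i]\le\rho. \tag{5}
$$
For fixed $k$, choose them successively from $L_{2p+1}$ upward, using (2) and the continuity of $m$, and then take $n\ge L_0$. In the Hölder case, take $L_i=n^{b^i}$ with $b=\alpha/(25p)$, and use Lemma 4(b). Then $L_{2p+1}=n^\beta$.

Outside an event of probability $C\rho$, no step described in (5) occurs, and (P1), (P2) and Lemma 4(a) apply to all cells of the path with more than $L_{2p+1}$ points. Below we discard further events of total probability at most $C\rho$.

*Many exits along a quiet coordinate.* The *weight* of step $t$ in window $i$ is the length of
$$
[\log N_{t+1},\log N_t]\cap[\log L_i,\log L_{i-1}].
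$$
The weights in window $i$ sum to at least $\frac12\log L_{i-1}$.

Let $q_t\le1/2$ be the proportion of $A_t$ in its minor child. This is the conditional probability of an exit. Among the steps with $L_i<N_t\le L_{i-1}$, let $x$ be the number of exits and let $y$ be the sum of the $q_t$. Since $1-q_t/2\le e^{-q_t/2}$, a supermartingale argument gives $\mathbb E[2^{-x}e^{y/2}]\le1$. We may therefore assume that $y\le2x\log2+2\log(1/\rho)$.

The steps that are not exits have total weight at most $2y+\log2$. The exits have total weight at least $(x-1)\log2$. Hence exits carry at least one sixth of the weight when $L_{2p+1}$ is large. For some coordinate $j(i)$, the exits along $j(i)$ have total weight at least $(\log L_{i-1})/(12p)$.

By (P1), an exit along $j$ multiplies $h_j$ by at most $q_t+N_t^{-1/3}$. This is at most $q_t^{1/4}$, because $1/N_t\le q_t\le1/2$ and $N_t$ is large. After the exits just counted, we therefore have $h_{j(i)}\le L_{i-1}^{-1/(48p)}$.

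There are $p+1$ odd windows, so two of them, $i<i'$, have the same coordinate $j$. Consider a step of positive weight in window $i'$. It has $N_t\le L_{i'-2}\le L_i$. Its round starts after the exits of window $i$, at a cell $B$ with $|B|\le2L_i$. By (5), $j$ is quiet in $B$.

Put $K=\log L_{i'-1}$. If this step is an exit along $j$, Lemma 4(a) gives $|B|\le e^{2K}$ and bounds its weight by $d\log(2K)$. There are thus at least $cK/\log K$ such exits. Their parents have distinct scales, and so do their children. Discard the at most $\sqrt K+1$ exits whose child has fewer than $2^{\sqrt K}$ points.

Take $\Lambda=(\log K)^{2/5}$. By Lemma 5, the expected number of scales in $[\sqrt K,3K]$ at which the path has a $\Lambda$-deviant cell is at most $CK(\log K)^{-4/3}=o(K/\log K)$. Each such scale affects at most two exits. We apply Markov's inequality for each of the finitely many possible values of $K$. It follows that (4) holds for at least $cK/\log K$ exits.

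Keep a regularly spaced subsequence of these exits, and use (P2). We conclude that, outside an event of probability $C\rho$, the event $E_W$ implies the following event $\mathcal H_K$ for one of the values $K=\log L_{i'-1}$. The path contains cells $B_1\supset\dots\supset B_{\lceil\sqrt K\rceil}$ such that:

- $|B_r|>k$, $|B_r|\ge2^{\sqrt K}$ and $|B_{r+1}|\le c_W|B_r|/2$;
- the cut made in $B_r$ has gain at most $25\Lambda^2$;
- $B_r$ contains at least $c_W|B_r|$ points of each of the two kinds in (P2).

*The interval $W$ is cut.* Let $\tilde{\mathbf X}_i$ be $\mathbf X_i$ with its first coordinate replaced by $w$ whenever that coordinate lies in $W$. Let $\mathcal G$ be the $\sigma$-field generated by $I$ and all the pairs $(\tilde{\mathbf X}_i,Y_i)$. Grow a second tree on these pairs. Its path is $\mathcal G$-measurable.

In any cell, the divisions available to the second tree are those available to the first, except for the cuts along coordinate 1 that separate two points of $W$. On $E_W$, the first tree makes no such cut above the leaf of $I$. Distinct divisions of a set have distinct gains almost surely. Hence, on $E_W$, the two paths and their gains coincide down to that leaf.

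When the second path satisfies $\mathcal H_K$, choose its cells $B_r$ in a $\mathcal G$-measurable way, and put
$$
S_r=\sum_{i\in B_r}(Y_i-\bar Y_{B_r})\,\mathbb 1\{X_i^{(1)}<w\}.
$$
On $E_W$, the cut made in $B_r$ is the best of all cuts, because $m_{\rm try}=p$. By (1), $|S_r|\le\frac52\Lambda\sqrt{|B_r|}$ for every $r$.

Given $\mathcal G$, the indicators $\mathbb 1\{X_i^{(1)}<w\}$ of the points of $W$ are independent. When $|Y_i|\le2$, their success probabilities lie in $[c,1-c]$, since $m$ is bounded and the noise is Gaussian.

Choose a set $G_r\subset B_r\setminus B_{r+1}$ of at least $c_W|B_r|/2$ points of the kind in (P2) whose responses have sign opposite to $\bar Y_{B_r}$. (For the last cell, put $B_{r+1}=\varnothing$. If $\bar Y_{B_r}=0$, take either kind.) The coefficients $|Y_i-\bar Y_{B_r}|$, $i\in G_r$, are at least 1 and within a factor 2 of each other.

Condition on $\mathcal G$ and on all indicators outside $G_r$. Among intervals of a given length, the centered one has the largest Gaussian measure. The Berry–Esseen theorem therefore bounds the conditional probability that $|S_r|\le\frac52\Lambda\sqrt{|B_r|}$ by
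$$
\mathbb P[|\mathcal N(0,1)|\le C\Lambda]+C|B_r|^{-1/2}\le1-K^{-1/4},
$$
for large $K$, because $\Lambda^2=o(\log K)$. The sums $S_{r+1},S_{r+2},\dots$ do not involve $G_r$. Integrating successively over $G_1,G_2,\dots$ gives
$$
\mathbb P[E_W\cap\mathcal H_K]\le(1-K^{-1/4})^{\sqrt K}\le\rho .
$$
Thus $\limsup_n\mathbb P[E_W]\le C\rho$, and $\rho$ is arbitrary. ∎

### 5.5. Proof of Theorems 1 and 2

Let $\bar m_I$ be the average of the $m(\mathbf X_i)$ over the leaf of $I$.

**Lemma 6.** *For any tree with nonempty leaves, $\mathbb P[|\hat m(\mathbf X)|>\|m\|_\infty+y]\le Cy^{-3}$ for all $y\ge1$. If the number $T$ of leaves satisfies $T/n\to0$ in probability, and $\bar m_I-m(\mathbf X_I)\to0$ in probability, then $\mathbb E[\hat m(\mathbf X)-m(\mathbf X)]^2\to0$.*

*Proof.* By Jensen's inequality, the leaves whose mean noise exceeds $y$ in absolute value contain at most $y^{-12}\sum_i\varepsilon_i^{12}$ points. Except with probability $Cy^{-6}$, this is at most $ny^{-6}$. Their union is then empty or belongs to $\mathcal U_s$ with $s=\lfloor ny^{-6}\rfloor$. Its volume is at most $y^{-6}+\sup_{\mathcal U_s}|\nu_1|/n$, so Lemma 2 gives the tail bound.

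In particular, $\hat m(\mathbf X)^2$ is uniformly integrable, and it remains to prove convergence in probability. Choose a deterministic $s=o(n)$ with $\mathbb P[T\le s]\to1$. By Lemma 2, $\sup_{\mathcal U_s}|\nu_\xi|/n\to0$ in probability.

Fix $\eta>0$. The union $U$ of the leaves with mean noise above $\eta$ satisfies $\eta\,\#U\le\nu_\varepsilon(U)$, so $\#U/n\to0$ in probability. The same holds for mean noise below $-\eta$. Hence $\hat m(\mathbf X_I)-m(\mathbf X_I)\to0$ in probability.

Partition $[0,1]^p$ into finitely many cubes $Q$, with centers $\mathbf x_Q$, on each of which $m$ varies by at most $\eta$. When $T\le s$, the set
$$
U_Q=\{\mathbf x\in Q:\ |\hat m(\mathbf x)-m(\mathbf x_Q)|>2\eta\}
$$
belongs to $\mathcal U_s$. We have just shown that $\#U_Q/n\to0$ in probability, so $\mathrm{vol}(U_Q)\to0$ in probability. Outside these sets, $|\hat m-m|\le3\eta$. ∎

*Proof of Theorem 1.* By Proposition 3, there is an increasing sequence $(n_k)$ such that $\mathbb P[\Delta_{n,k}>1/k]\le1/k$ for $n\ge n_k$. Put $\kappa(n)=k$ for $n_k\le n<n_{k+1}$. In the Hölder case, put $\kappa(n)=n^\beta$ instead.

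Since $\Delta_{n,k}$ is nondecreasing in $k$, we have $\Delta_{n,k_n}\to0$ in probability whenever $k_n\le\kappa(n)$. Moreover, $|\bar m_I-m(\mathbf X_I)|\le\omega(\Delta_{n,k_n})$. Proposition 2 and Lemma 6 complete the proof. ∎

*Proof of Theorem 2.* Under either rule $T/n\to0$ in probability, by assumption or by Proposition 2. We check the other hypothesis of Lemma 6 by the usual device of summing gains over the first levels of the tree.

For a closed rectangle $R$, let $v(R)$ be the variance of $m$ on $R$. Divide one side of $R$ in proportions $q$ and $1-q$, and multiply the squared difference of the two averages of $m$ by $q(1-q)$. Let $g(R)$ be the supremum of this quantity over all sides and all $q$.

Both $v$ and $g$ are continuous on the compact set of possibly degenerate rectangles. By (A2), $g(R)=0$ implies $v(R)=0$. So for each $\eta>0$ there is $g_0>0$ such that $v(R)\ge\eta$ implies $g(R)\ge g_0$.

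Fix a depth $d$. Call a rectangle *active* if $v(R)\ge\eta$ and $\mathrm{vol}(R)\ge\eta2^{-d}$. We use the uniform law of large numbers over rectangles. With probability tending to 1, every active rectangle has a cut of gain at least $n\,\mathrm{vol}(R)g_0/2$, and every active cell of depth less than $d$ is cut under either rule.

The direction of such a cut is drawn with conditional probability at least $1/p$, and all gains sum to at most $\sum_iY_i^2$. Hence, at some depth $d'<d$, the expected total volume of the active cells is at most $C/(g_0d)+o(1)$. The partition obtained by stopping at depth $d'$ has at most $2^d$ cells, and it satisfies
$$
\mathbb E\sum_R\mathrm{vol}(R)\,v(R)\le C\eta+C/(g_0d)+o(1).
$$
By the uniform law again, the same bound holds for the expected within-cell sum of squares of the $m(\mathbf X_i)$, divided by $n$. Further cuts can only decrease this sum of squares. Therefore
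$$
\limsup_n\mathbb E[\bar m_I-m(\mathbf X_I)]^2\le C\eta+C/(g_0d).
$$
Let $d\to\infty$ and then $\eta\to0$. ∎

### 5.6. Proof of Proposition 1

Take $m(\mathbf x)=\psi(\mathbf x)+f(x^{(3)})$, where $\psi(\mathbf x)=(x^{(1)}-\frac12)(x^{(2)}-\frac12)$. Suppose that every dyadic interval of length $2^{-l}$ has two adjacent quarters on which the averages of $f$ differ by at least $b_l$. Suppose also that, for some $\eta\in(0,1/4]$ and along a subsequence of the pairs $(n,k)$,
$$
b_l\ge(n2^{-l})^{-1/2+\eta}\qquad\text{whenever }n2^{-l}\ge k/128. \tag{6}
$$
We show that, with probability tending to 1 along this subsequence, all cuts above the leaf of $\mathbf X$ are along coordinate 3. Call a rectangle a *slab* if it restricts only that coordinate. We use two events.

First, consider the dyadic intervals $J$ with $n|J|\ge k/512$ that lie within distance $16|J|$ of $X^{(3)}$. There are boundedly many of each length. By Chebyshev's inequality, except with probability $O(k^{-\eta})$, the slab over each such $J$ contains between $n|J|/2$ and $2n|J|$ observations, and their mean response is within $(n|J|)^{-1/2+\eta/2}$ of the average of $f$ on $J$.

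Second, condition on the third coordinates. The slabs containing $\mathbf X$ have at most $N+1$ traces of size $N$. In such a trace, the order along a coordinate $j\ne3$ is uniformly random. Given the $j$th coordinates, the variables $\psi(\mathbf X_i)+\varepsilon_i$ are independent, centered and sub-Gaussian. Apply Hoeffding's inequality for sampling without replacement to the values of $f$, and the sub-Gaussian tail bound to the remaining terms. By (1) and a union bound, with probability tending to 1, all cuts along $j\neq3$ have gain at most $C(\log N)^2$ in all these traces with $N>k$.

On these two events, consider a slab containing $\mathbf X$, of width $h$, with $N>k$ points. Covering its side by two dyadic intervals of length less than $2\max(h,k/(32n))$ shows that $nh\ge k/32$ and $N\le8nh$. The side contains a dyadic interval of length $2^{-l}\ge h/4$, and $N/32\le n2^{-l}\le2N$.

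Two adjacent quarters of this interval each hold at least $cN$ points, and their mean responses differ by at least $b_l/2$. On one of them, the sum of the centered responses of the cell is at least $cNb_l$ in absolute value. By (1), a cut at one of its two ends has gain at least $cNb_l^2\ge cN^{2\eta}$. This exceeds $C(\log N)^2$, so the cell is cut along coordinate 3. By induction, the leaf of $\mathbf X$ is a slab.

The function $\psi$ integrates to zero on every slab, and $\hat m(\mathbf X)$ is bounded in $\mathbb L^2$ by Lemma 6. Hence $\mathbb E[\hat m(\mathbf X)\psi(\mathbf X)]\to0$, and the same holds for the forest. On the other hand,
$$
\mathbb E[m(\mathbf X)\psi(\mathbf X)]=\mathbb E\psi(\mathbf X)^2=1/144 .
$$
The Cauchy–Schwarz inequality gives the lower bound on the risk.

It remains to choose $f$. For $f(x)=x$, we have $b_l=2^{-l}/4$. Then (6) holds for small $\eta$ and large $n$ if $k\ge n^\gamma$ with $\gamma>2/3$.

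In general, extract a subsequence of pairs $(n_r,k_r)$ with $\sum_rk_r^{-1/4}<\infty$, and take the Takagi-type function
$$
f(x)=\sum_{l\ge0}c_l\,\mathrm{dist}(2^lx,\mathbb Z),\qquad c_l=4\sum_r(n_r2^{-l})^{-1/4}\,\mathbb 1\{n_r2^{-l}\ge k_r/128\}.
$$
Since $\sum_lc_l<\infty$, the function $f$ is continuous.

Let $f_1,\dots,f_4$ be its averages on the quarters of a dyadic interval of length $2^{-l}$. Terms of index less than $l$ are affine on this interval. Terms of index greater than $l$ have the same average on all four quarters. Hence $(f_2-f_1)+(f_3-f_4)=c_l/2$. We may therefore take $b_l=c_l/4$, and (6) holds with $\eta=1/4$. ∎

## References

Biau, G., Devroye, L. and Lugosi, G. (2008). Consistency of random forests and other averaging classifiers. *J. Mach. Learn. Res.* **9** 2015–2033.

Biau, G., Scornet, E. and Welbl, J. (2019). Neural random forests. *Sankhyā A* **81**. arXiv:1604.07143.

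Breiman, L. (2001). Random forests. *Mach. Learn.* **45** 5–32.

Breiman, L., Friedman, J., Olshen, R. and Stone, C. (1984). *Classification and Regression Trees*. Wadsworth.

Cattaneo, M., Klusowski, J. and Tian, P. (2022). On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. Preprint.

Chetverikov, D., Shaikh, A. and Wilhelm, D. (2026). Inconsistency of deep random forests. arXiv:2612.06569.

Chi, C.-M., Vossler, P., Fan, Y. and Lv, J. (2022). Asymptotic properties of high-dimensional random forests. *Ann. Statist.* **50**.

Elie-Dit-Cosaque, K. and Maume-Deschamps, V. (2022). Random forest estimation of conditional distribution functions and conditional quantiles. *Electron. J. Stat.* **16**. arXiv:2006.06998.

Ishwaran, H. (2015). The effect of splitting on random forests. *Mach. Learn.* **99** 75–118.

Kahane, J.-P. (1985). *Some Random Series of Functions*, 2nd ed. Cambridge Univ. Press.

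Klusowski, J. and Tian, P. (2024). Large scale prediction with decision trees. *J. Amer. Statist. Assoc.* **119**. arXiv:2104.13881.

Leboeuf, J.-S., LeBlanc, F. and Marchand, M. (2020). Decision trees as partitioning machines to characterize their generalization properties. arXiv:2010.07374.

Mazumder, R. and Wang, H. (2023). On the convergence of CART under sufficient impurity decrease condition. arXiv:2310.17114.

Nobel, A. (1996). Histogram regression estimation using data-dependent partitions. *Ann. Statist.* **24** 1084–1105.

Scornet, E., Biau, G. and Vert, J.-P. (2015). Consistency of random forests. *Ann. Statist.* **43** 1716–1741.

Tan, Y. S., Klusowski, J. and Balasubramanian, K. (2024). Statistical-computational trade-offs for recursive adaptive partitioning estimators. arXiv:2411.04394.

van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.

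Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. *J. Amer. Statist. Assoc.* **113** 1228–1242.

Xu, Z., Cai, Y. and Tan, Y. S. (2026). On stopping rules and spatial adaptation for CART. arXiv:2608.15649.
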